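# Logarithmic correction to the energy of a single hole in the $t$–$J_z$ ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the ground state energy of one hole in the infinite two-chain $t$–$J_z$ model at small $J_z$, one order beyond the Nagaoka polaron estimate. The first correction to the $J_z^{2/3}$ law is not linear in $J_z$. It equals $-bJ_z\log(t/J_z)$, where $b\simeq0.38$ is given by an explicit integral. It comes from the two ends of the polaron, where all length scales contribute equally. We prove matching upper and lower bounds, with all closed paths of the hole included.

## I. Introduction

A hole in a Mott insulator moves by permuting the spins, so its kinetic energy competes with the antiferromagnetic exchange. The simplest model of this competition is

$$H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+J_z\sum_{\langle ij\rangle}S^z_iS^z_j ,\tag{1}$$

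with double occupancy excluded. For $J_z=0$ one hole polarizes a finite lattice completely [1]. The retraceable path approximation [2] and the string picture [3] miss this effect because they neglect closed loops. The two-chain ladder is the simplest lattice that has such loops.

Zhong and Sorella [4] studied (1) by Lanczos iteration on the infinite lattice. On the ladder they found evidence that the energy tends to the Nagaoka value $-3t$ as $J_z\to0$, with the spins near the hole aligned in the $xy$ plane. They fitted the energy with a constant, a $J_z^{2/3}$ term and a linear term. White and Affleck [5] studied the in-plane polaron in two dimensions and argued that its boundary layer is a few sites wide. On the ladder such a layer would indeed give a linear term.

Weiße, Bursill, Hamer and Zheng [6] derived the variational estimate $E/t\simeq-3+\frac34(3\pi J_z/t)^{2/3}$ for the ladder. Their density matrix renormalization group data were instead fitted by an exponent $0.53$, and they left the disagreement open. On the rigorous side, Feldheim and Sodin [7] bounded the band tail of the related problem with distinguishable spins and no exchange.

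In this paper we prove the following.

**Theorem.** *Let $E$ be the bottom of the spectrum of (1) with one electron removed from the Néel state of the infinite ladder, measured from the energy of that state. As $J_z/t\to0$,*

$$E=-3t+\tfrac34(3\pi)^{2/3}t^{1/3}J_z^{2/3}-\big(b+o(1)\big)J_z\log\frac t{J_z},\tag{2}$$

*where*

$$b=\frac16+\frac1{4\pi}\int_0^\infty\omega\big(\kappa(\nu^2+\tfrac14)\big)\,d\nu,\qquad \omega(z)=1+\frac z2-\sqrt{z+\frac{z^2}4},\qquad\kappa=\frac1{1+2\sqrt3}.\tag{3}$$

The logarithm has a simple interpretation. The hole is found at distance $x$ from an end of the polaron with probability proportional to $J_zx^2$. The spin waves that it generates there have energy of order $J_z$ whatever the value of $x$, so each octave of $x$ contributes equally. Their zero-point motion gives the integral in (3), in analogy with the quantum correction for the Fröhlich polaron [8]. The term $1/6$ arises because the hole responds to fluctuations in the number of parallel bonds between it and the end.

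Section II sets up the formalism. Section III divides the configuration space into finite cells, and Section IV solves the cell problem near an end of the polaron. Both bounds are completed in Section V.

## II. Formalism

### A. The configuration graph

Set $t=1$ and $J=J_z$. A configuration $\eta$ consists of a hole and of spins $\sigma_x=\pm1$, equal to a fixed Néel pattern outside a finite set. We put $\sigma=0$ at the hole and call its rung $h$. With the standard choice of signs [1], every hop has amplitude $-1$.

The hops are the edges of a 3-regular graph. Writing $\nabla\psi=\psi(\eta')-\psi(\eta)$ on an edge, we have for real $\psi$

$$\langle\psi,(H+3)\psi\rangle=\sum_{\rm edges}(\nabla\psi)^2+\frac{3J}4\sum_\eta N\psi^2,\qquad N=\frac13\sum_{\rm bonds}(1+\sigma_x\sigma_y).\tag{4}$$

Uncorrelated spins contribute on average one unit per rung to $N$, so $N$ measures the length of the polaron. Put $L=(8\pi^2/3J)^{1/3}$ and $\beta=2b$. The minimum of $\pi^2/z^2+3Jz/4$ is $3\pi^2/L^2$, attained at $z=L$, and (2) reads

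$$E+3=3\pi^2/L^2-\big(\tfrac32\beta+o(1)\big)J\log L .\tag{5}$$

We repeatedly use the ground state transformation: for $u>0$ and $\psi=u\varphi$,

$$\sum_{\rm edges}(\nabla\psi)^2=\sum_{\rm edges}uu'(\nabla\varphi)^2+\sum_\eta\psi^2\sum_{\eta'\sim\eta}(1-u'/u).\tag{6}$$

We also need the operator $-(y^2f')'$ on $(1,1+\Lambda)$. Its Dirichlet eigenvalues and its nonzero Neumann eigenvalues are both $\lambda_j=\frac14+(\pi j/\log(1+\Lambda))^2$, $j\ge1$. Since $\omega$ decreases from 1 to 0,

$$0\le(2\beta-\tfrac23)\log(1+\Lambda)-\sum_j\omega(\kappa\lambda_j)\le1 .\tag{7}$$

### B. The hole in a finite box

Take a box of $\ell\ge3$ rungs containing the hole, and let $n=2\ell-1$. Number the sites $0,\dots,n$ along the snake that crosses each rung in turn. The bonds are then $(k,k+1)$ and $(2i,2i+3)$.

A configuration is given by the site $k$ of the hole and the sequence $s\in\{\pm1\}^n$ of spins along the snake. A function $\varphi$ is thus a family of vectors $\varphi_k(s)$. A hop $k\to k+1$ leaves $s$ unchanged. A hop $2i\to2i+3$ permutes $s_{2i+1},s_{2i+2},s_{2i+3}$ cyclically.

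We use the following notation.

- $D(\varphi)=\sum(\nabla\varphi)^2$ over hops inside the box, and $d=\ell\sqrt D$.
- $\varphi_k^{ij}$ is $\varphi_k$ with $s_i$ and $s_j$ exchanged, and $\Pi$ is the average over all permutations of $s$.
- $\xi=n^{-1/2}\sum s_j$.
- $S_k=\sum\sigma_x\sigma_y$ over the bonds of the box, with the hole at $k$, and $\tilde S_k=S_k-\Pi S_k$.

Counting gives $\Pi S_k=(\frac32+O(1/\ell))(\xi^2-1)$.

**Lemma 1.** *With an absolute constant $C$,*

$$\|\varphi_k-\varphi_{k'}\|+\|\varphi_k-\varphi_k^{ij}\|\le C\sqrt{\ell D},\tag{8}$$

$$\|\tilde S_k\varphi_k\|\le(\sqrt{3\ell}+C)\|\varphi_k\|+C\sqrt\ell\,d,\tag{9}$$

$$|\langle\varphi_k,\tilde S_k\varphi_k\rangle|\le Cd\,(\|\varphi_k\|+d).\tag{10}$$

The proof is in the Appendix.

### C. Transport of a tagged spin

The constant $\kappa$ is a vacancy-mediated diffusion coefficient of the kind studied in [9]. We use it through correctors and flows, as in Varadhan's non-gradient method [10].

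Seen from a tagged spin, the hole moves on the ladder with one site removed. Let $z_\pm$ be the right and left neighbors of that site. An exchange along the leg takes the hole from $z_+$ to $z_-$ and moves the tagged spin one rung to the right.

The resistance across the end rung of a semi-infinite ladder solves $1/\varrho=1+1/(2+\varrho)$, so $\varrho=\sqrt3-1$. The resistance between $z_+$ and $z_-$ in the punctured ladder is therefore $2(1+\varrho)=2\sqrt3$. The Dirichlet and Thomson principles give:

**(T1)** A function $\tau$ of the relative position, constant far to the left and far to the right, for which $\kappa_\tau=\sum(\nabla\tau)^2+(1+\tau(z_-)-\tau(z_+))^2$ is as close to $\kappa$ as we wish.

**(T2)** A finitely supported unit flow from $z_-$ to $z_+$ whose energy (the sum of its squares) is $R-1$, with $R$ as close to $1/\kappa$ as we wish.

## III. Bracketing scheme

### A. Cells in the infinite lattice

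Fix $\gamma>\beta$ and a large integer $A$. The cut $c$ separates rungs $c$ and $c+1$. Let $X_c$ be $A$ plus the part of $N$ carried by bonds lying in rungs $\le c-1$. Define $Y_c$ in the same way with rungs $\ge c+2$. Neither changes when the hole hops across $c$. Put

$$V^\circ(X,Y)=\frac\pi{X+Y}\cot\frac{\pi X}{X+Y},\qquad V(X,Y)=V^\circ(X+\gamma\log X,\;Y+\gamma\log Y).$$

The function $V^\circ-1/X+1/Y$ is homogeneous of degree $-1$ and smooth up to the axes. Hence derivatives of $V$ of order $j$ are $O(x^{-1-j})$, where $x=\min(X,Y)$. Moreover $V^\circ(Y,X)=-V^\circ(X,Y)$ and

$$\partial_XV^\circ<0<\partial_YV^\circ,\qquad(\partial_Y-\partial_X)V^\circ=\pi^2/(X+Y)^2+(V^\circ)^2.\tag{11}$$

A *cell* is the set of all configurations with the hole in a given interval of rungs and with given spins outside that interval. Suppose that disjoint cells cover the support of $\psi$. On each hop that leaves a cell, oriented to the right across a cut $c$, we use

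$$(\psi-\psi')^2\ge(1-e^{V_c})\psi^2+(1-e^{-V_c})\psi'^2,\qquad V_c=V(X_c,Y_c).$$

Number the rungs of a cell $1,\dots,\ell$. Then $X=X_0$, $Y=Y_\ell$ and $Z=X+Y+\ell$ are constant on the cell, and $N=Z-2A+S_k/3+O(1)$. Therefore

$$\langle\psi,(H+3)\psi\rangle\ge\sum_{\rm cells}\Big[Q(\psi)+\big(\tfrac34JZ-O(J)\big)\|\psi\|^2\Big],\tag{12}$$

where norms are taken within the cell and

$$Q=D(\psi)+\sum_{h=1}(1-e^{-V_0})\psi^2+\sum_{h=\ell}(1-e^{V_\ell})\psi^2+\frac J4\sum S_k\psi^2 .$$

Write $Y_0=Y+\ell+S^-/3$ and $X_\ell=X+\ell+S^+/3$. Then $S^\pm=S_k+O(1)$. Let $v_c=V(X+c,Y+\ell-c)$, and define $u_h$ by $u_0=X$ and $u_{c+1}=e^{v_c}u_c$. With $\psi=u\varphi$, (6) gives

$$Q=\sum uu'(\nabla\varphi)^2+\sum\Big(w_h+\frac J4S_k\Big)\psi^2+\sum_{h=1}P_-(S^-)\psi^2+\sum_{h=\ell}P_+(S^+)\psi^2.\tag{13}$$

Here $w_h=2-e^{v_h}-e^{-v_{h-1}}$ and

$$P_-(S)=e^{-v_0}-e^{-V(X,Y+\ell+S/3)},\qquad P_+(S)=e^{v_\ell}-e^{V(X+\ell+S/3,Y)}.$$

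Both $P_\pm$ are increasing and vanish at $0$.

By Taylor's formula, $w_h=(\partial_Y-\partial_X)V-V^2+O(x^{-4})$, evaluated at $(X+h-\frac12,\,Y+\ell-h+\frac12)$. Define $\mathcal K(Z)=\pi^2/(Z+2\gamma\log Z)^2$. Then (11) gives

$$w_h\ge\mathcal K(Z)-O(x^{-4}).\tag{14}$$

Keeping the derivative of $\gamma\log X$ gives more. If $\ell=O(X)$, $X\to\infty$ and $X/Y\to0$, then

$$w_h\ge\mathcal K(Z)+(\gamma+o(1))(X+h)^{-3}.\tag{15}$$

### B. Short cells

**Lemma 2.** *There are $\delta_0,C>0$, depending only on $\gamma$, such that for $3\le\ell\le\delta_0x$ and $J\ell^3\le\delta_0$,*

$$Q\ge\sum\big(w_h-C\ell^{-1}x^{-2}-CJ\big)\psi^2 .$$

*The same holds with $V$ replaced by $V^\circ/2$.*

*Proof.* The weight $u$ varies by a bounded factor across the cell. Since $\Pi S_k\ge-C$, monotonicity gives

$$P_\pm(S^\pm)\ge P_\pm'(0)(\tilde S_k-C)-Cx^{-3}(\tilde S_k-C)^2,\qquad 0\le P_\pm'(0)\le Cx^{-2}.$$

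By (9) and (10), each boundary term in (13) is at least $-Cu^2x^{-2}(\max_k\|\varphi_k\|^2+\ell^2D)$. By (8), $\max_k\|\varphi_k\|^2\le C\ell^{-1}\|\varphi\|^2+C\ell D$. By (10), the $J$ term is at least $-CJu^2(\|\varphi\|^2+\ell^3D)$. For small $\delta_0$, the first term of (13) absorbs all the multiples of $D$. ∎

For $V^\circ/2$, (11) gives $w_h\ge\frac14(x+\ell)^{-2}-O(x^{-4})$. Take $J=0$ and cut the ladder into intervals of a fixed large length. Then take the offset to be a large constant $A_0$. Since $x\le A_0+N$, we obtain for every $\psi$

$$\sum_{\rm edges}(\nabla\psi)^2\ge\frac18\sum_\eta\frac{\psi^2}{(A_0+N)^2}.\tag{16}$$

## IV. The end of the polaron

### A. The half-line problem

Fix $\Lambda$ and consider a cell with $\ell=\Lambda X$. Put $x_h=X+h$ and define

$$q(\varphi)=\sum x_hx_{h'}(\nabla\varphi)^2+x_\ell^2\sum_{h=\ell}\Big(\frac1{x_\ell}-\frac1{X_\ell}\Big)\varphi^2,$$

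$$\mathcal M(\varphi)=X^2D(\varphi)+\max_k\langle\varphi_k^2,1+\xi^2\rangle .$$

Let $\|\varphi\|_*^2$ be the mean over $k$ of $\|\varphi_k\|^2$.

**Lemma 3.** *(a) For large $X$, $q\ge C^{-1}\mathcal M-C\|\varphi\|_*^2$, with $C$ depending only on $\Lambda$.*

*(b) Along any sequence with $X\to\infty$ and $\|\varphi\|_*=1$, we have $\liminf q\ge-2\beta\log(1+\Lambda)-5$.*

*Proof.* **Step 1: a spin-dependent weight.** Divide the cell at cuts $0=c_0<\dots<c_r=\ell$ into $r$ sub-boxes of length $\ell'=\delta X$, where $\delta=\Lambda/r$. Rounding the lengths affects none of the limits below. Define $S'_a$ by $X_{c_a}=X_{c_{a-1}}+\ell'+S'_a/3$.

For the hole in sub-box $a$, put

$$\Phi=g_a(X_{c_{a-1}}+h-c_{a-1}),\qquad g_1=1,\qquad g_{a+1}X_{c_a}=g_a(X_{c_{a-1}}+\ell').$$

Hops inside sub-box $a$ change neither $g_a$ nor $X_{c_{a-1}}$. Since $0\le X_{c_a}-X_{c_{a-1}}\le2\ell'$, the quantities $g_a$ and $\Phi/x_h$ are bounded above and below in terms of $\Lambda$.

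Set $\psi=x_h\varphi=\Phi\chi$. By (6),

$$q=D(\psi)+\sum_{h=1}\frac{\psi^2}{X+1}-\sum_{h=\ell}\frac{\psi^2}{X_\ell}.$$

Apply (6) again with the weight $\Phi$. It is linear in $h$ within each sub-box, and its ratio across $c_a$ is $1+1/X_{c_a}$. We obtain the exact identity

$$q=\mathcal D+\sum_a\sum_{h=c_a}g_a^2\Big(\frac{S'_a}3-\frac{S_a'^2}{9X_{c_a}}\Big)\chi^2,\qquad\mathcal D=\sum\Phi\Phi'(\nabla\chi)^2.\tag{17}$$

**Step 2: the sub-boxes.** Let $\xi_a(s)$ be the normalized sum of the $s_j$ with $2c_{a-1}<j<2c_a$. This is the variable $\xi$ of sub-box $a$ when the hole is in it. For either site $k$ of rung $c_a$, the sum $S'_a$ differs from the $S_k$ of that sub-box by a signed sum $b_a$ of six bond products.

Apply (9) and (10) in the sub-box with its exterior fixed, and use $X_{c_a}\ge X_{c_{a-1}}$. Here $d=\delta X\sqrt{D_a}$, where $D_a$ is the Dirichlet sum of $\chi$ in the sub-box. Given $\varepsilon>0$, for small $\delta$ the terms containing $d$ are at most $\frac\varepsilon2X^2D_a+C_\varepsilon\delta^2\|\chi_k\|^2$, with $C_\varepsilon$ independent of $\delta$. Since $\Phi\ge g_aX$, we find

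$$q\ge(1-\varepsilon)\mathcal D+\sum_a\sum_{h=c_a}g_a^2W_a\chi^2,\tag{18}$$

$$W_a=\frac{\xi_a^2-1}2+\frac{b_a}3-\frac{(1+\varepsilon)\ell'}{3X_{c_{a-1}}}-C_\varepsilon\delta^2-\frac{C_\varepsilon\xi_a^4}X-O\Big(\frac{1+\xi_a^2}X\Big).$$

Because $\xi_a^2\le2\delta X$, we have $W_a\ge\xi_a^2/4-C$ for small $\delta$ and large $X$.

**Step 3: proof of (a).** Let $\mathcal M'=X^2D(\chi)+\max_{k,a}\langle\chi_k^2,1+\xi_a^2\rangle$. By (8), moving the hole changes $\xi_a\chi_k$ by at most $CX\sqrt{D(\chi)}$ in norm. Hence (18) gives $q\ge C^{-1}\mathcal M'-C\|\chi\|_*^2$.

For all $k$ in rungs $\ge c_a$, $S_a'$ is the same function of $s$. Thus (8) and (9) give, for these $k$,

$$\|S'_a\chi_k\|^2\le CX\mathcal M'.\tag{19}$$

On any hop, $|\nabla\log(\Phi/x_h)|\le CX^{-2}\sum|S'_a|$, summed over the sub-boxes to the left of the hop. By (19), $\mathcal M(\varphi)\le C\mathcal M'$. This proves (a).

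**Step 4: the limit $X\to\infty$.** For (b) we may assume that $q$, and hence $\mathcal M'$, is bounded. By (19),

$$g_a,\quad\Phi/x_h,\quad X_{c_{a-1}}/(X+c_{a-1})$$

tend to 1 in probability for the hole in sub-box $a$. By (8), $\|\chi_k-\chi_0\|\to0$ uniformly in $k$, so $\|\chi_k\|\to1$. Along a subsequence, the law of $\boldsymbol\xi=(\xi_1,\dots,\xi_r)$ under $\chi_k^2$ converges to a law $\mu$ that is independent of $k$ and has finite second moments.

Let $F(\boldsymbol\xi)$ be bounded with bounded gradient. Then

$$\langle\chi_k^2,Fs_js_{j'}\rangle\to0\quad\text{uniformly in $k$ and }j\ne j'.\tag{20}$$

Indeed, exchanging $s_j$ with another $s_i$ changes $\chi_k$ and $F$ by $o(1)$. Averaging over $i$ replaces $s_j$ by $n^{-1/2}\xi$, which tends to zero.

By (20), the terms $b_a$ with $a\ge2$ disappear in the limit, and $|b_1|\le6$. Each rung has two sites, so (18) and Fatou's lemma give

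$$\liminf q\ge(1-\varepsilon)\liminf\mathcal D+\int(|\boldsymbol\xi|^2-r)\,d\mu-\tfrac23(1+\varepsilon)\big(\log(1+\Lambda)+\delta\big)-4-C_\varepsilon\delta\Lambda.\tag{21}$$

**Step 5: spin waves.** Identify a vector $e\in\mathbb R^r$ of zero sum with the step function equal to $\delta^{-1/2}e^a$ on the $a$-th of $r$ equal parts of $(1,1+\Lambda)$. Let $p$ be its primitive that vanishes at both ends.

The form $\langle e,Be\rangle=\int p^2y^{-2}dy$ is a restriction of the inverse of the Neumann operator of Section II A. Let $e_1,\dots,e_{r-1}$ be orthonormal eigenvectors of $B$, with primitives $p_\alpha$ and eigenvalues $1/\tilde\lambda_\alpha$. By the min-max principle, $\tilde\lambda_\alpha\ge\lambda_\alpha$.

We claim that for $v=\sum_\alpha F_\alpha(\boldsymbol\xi)e_\alpha$ with $F_\alpha\in C_c^\infty$,

$$\liminf\mathcal D\ge\int\big(\boldsymbol\xi\cdot v-{\rm div}\,v-R\langle v,Bv\rangle\big)d\mu.\tag{22}$$

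To prove this we construct a flow. Let a tagged spin cross a leg bond from rung $i$ to rung $i+1$ by exchange with the hole. Then return the hole to the right of the tagged spin with the flow (T2). Give this unit flow the amplitude $p_\alpha(x_i/X)$, or zero for the $O(1)$ bonds nearest the ends of the cell, and add over all leg bonds.

The result is an antisymmetric function on the moves of the pair formed by the hole and the tagged spin. Multiply it by the value of the tagged spin and sum over the choice of that spin. This defines an antisymmetric function $\theta_\alpha$ on the edges of the cell.

Consecutive unit flows join end to end. Therefore ${\rm div}\,\theta_\alpha(\eta)=\sum_{\eta'}\theta_\alpha(\eta\to\eta')$ equals the spin to the left of the hole times a difference of consecutive amplitudes. It is $O(1/X)$, and at fixed $s$

$$\sum_k{\rm div}\,\theta_\alpha=\sqrt{2/X}\;e_\alpha\cdot\boldsymbol\xi+O(1/X).\tag{23}$$

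Summation by parts gives, with bars denoting averages over the two ends of an edge,

$$\sum_\eta F_\alpha\chi^2\,{\rm div}\,\theta_\alpha=-\sum_{\rm edges}\theta_\alpha\overline{\chi^2}\,\nabla F_\alpha-\sum_{\rm edges}\theta_\alpha\bar F_\alpha\nabla(\chi^2).\tag{24}$$

On the left, replacing every $\chi_k$ by $\chi_0$ makes the error

$$\sum_k\Big\langle\chi_{k+1}^2-\chi_k^2,\;F_\alpha\sum_{k'>k}{\rm div}\,\theta_\alpha\Big\rangle .$$

The inner sums tend to zero in mean square by (20). The error is therefore $o(\sqrt{\ell D})=o(X^{-1/2})$. By (23), the left side of (24) is $\sqrt{2/X}\,[\int F_\alpha\,e_\alpha\cdot\boldsymbol\xi\,d\mu+o(1)]$.

In the first term on the right, $\boldsymbol\xi$ changes only on $O(1)$ types of hop, and by $O(X^{-1/2})$. On each of them $\theta_\alpha\nabla\xi_a$ is a quadratic form in $O(1)$ spins. By (20), it can be replaced by its average over independent uniform spins. Summation by parts and (23) show that these averages add up to $-\sqrt{2/X}\,(e_\alpha^a+o(1))$. This term is thus $\sqrt{2/X}\,[\int\sum_ae_\alpha^a\,\partial_aF_\alpha\,d\mu+o(1)]$.

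Now sum over $\alpha$ and put $\Theta=\sum\bar F_\alpha\theta_\alpha$. The Cauchy–Schwarz inequality gives

$$\int(\boldsymbol\xi\cdot v-{\rm div}\,v)\,d\mu+o(1)\le\mathcal D+\frac X2\sum_{\rm edges}\frac{\Theta^2\bar\chi^2}{\Phi\Phi'}.$$

In the last sum we may replace $\Phi\Phi'$ by $x_h^2$. By (20), only the squares of individual spins survive in $\Theta^2$. There are two leg bonds per rung, each carrying a flow of energy $R$. The last term therefore tends to $R\int\langle v,Bv\rangle d\mu$, which proves (22).

Put $\kappa'=(1-\varepsilon)/R$, and apply (22) to $v/(1-\varepsilon)$ with

$$v=-\sum_\alpha t_\alpha(e_\alpha\cdot\boldsymbol\xi)e_\alpha,\qquad t_\alpha=1-\omega(\kappa'\tilde\lambda_\alpha).$$

Linear fields are allowed by truncation, since $\mu$ has second moments. This choice satisfies $t_\alpha+t_\alpha^2/(\kappa'\tilde\lambda_\alpha)=1$. The quadratic terms therefore cancel those of $|\boldsymbol\xi|^2$ in all $r-1$ modes, and

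$$(1-\varepsilon)\liminf\mathcal D+\int(|\boldsymbol\xi|^2-r)\,d\mu\ge\sum_\alpha t_\alpha-r\ge-1-\sum_j\omega(\kappa'\lambda_j).$$

Insert this in (21). Let $\delta\to0$, then $\varepsilon\to0$ and $R\to1/\kappa$. With (7), we obtain (b). ∎

### B. Long cells

Choose $\Lambda$ to be a multiple of 3 with $2(\gamma-\beta)\log(1+\Lambda)>5$.

**Lemma 4.** *If $\ell=\Lambda X$, $X$ is large enough, and $X/Y$ and $JX^3$ are small enough, then $Q\ge\mathcal K(Z)\|\psi\|^2$. By reflection, the same holds with $X$ and $Y$ exchanged.*

*Proof.* Otherwise there is a sequence of counterexamples with $\|\varphi\|_*=1$, $X\to\infty$, $X/Y\to0$ and $JX^3\to0$. Along it, $u_h=(1+o(1))x_h$.

Consider the two functions

$$u_1^2P_-(S),\qquad u_\ell^2P_+(S)-x_\ell^2\Big(\frac1{x_\ell}-\frac1{x_\ell+S/3}\Big).$$

They vanish at $S=0$. Their first derivatives are $o(1)$ and their second derivatives are $o(1/X)$. By Lemma 1,

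$$|\langle\varphi_k^2,S\rangle|+X^{-1}\|S\varphi_k\|^2\le C\mathcal M\qquad\text{for }S=S^\pm,\ S_k .$$

These two functions therefore contribute $o(1)\mathcal M$ to (13), and the $J$ term contributes $O(JX^3)\mathcal M$. With (15),

$$0>Q-\mathcal K(Z)\|\psi\|^2\ge q(\varphi)+\gamma\sum_kx_h^{-1}\|\varphi_k\|^2-o(1)\mathcal M .$$

Lemma 3(a) shows that $\mathcal M$ is bounded. Hence $\|\varphi_k\|\to1$ uniformly, and the middle term tends to $2\gamma\log(1+\Lambda)$. Lemma 3(b) now contradicts the choice of $\Lambda$. ∎

## V. Results and Discussion

### A. Lower bound on the energy

Take $A$ so large that Lemma 4 applies to all $X\ge A$. Suppose first that $\psi$ is supported in $N\ge L/K$, with $K$ fixed. Put $x_*=L(\log L)^{-1/4}$.

For a configuration with $N\ge L/2K$, we divide the ladder as follows.

1. Start with $c_j=j\Lambda A$ for very negative $j$, and continue by $c_{j+1}=c_j+\Lambda X_{c_j}$. Stop at the first cut $c^-$ with $X_{c^-}>x_*$.
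2. Do the same from the right with $Y$, stopping at $c^+$.
3. Since $X_{c^-},Y_{c^+}\le(1+2\Lambda)x_*$, we have $c^+-c^-\ge L/5K$ for small $J$. Divide this middle part, by a fixed rule, into intervals of length between $\delta_0x_*/2$ and $\delta_0x_*$.

To each configuration with $N\ge L/K$, assign the cell of the interval that contains the hole. The interval has length $o(L)$, so $N\ge L/2K$ throughout the cell. Its ends depend only on spins outside it, so the rule selects the same interval for every member of the cell. Distinct cells are therefore disjoint.

Lemma 4 applies to the outer cells. Lemma 2 and (14) apply to the middle cells, with an error $O(x_*^{-3})=o(J\log L)$. By (12), the energy per unit norm in each cell is at least

$$\mathcal K(Z)+\tfrac34JZ-o(J\log L)\ge3\pi^2/L^2-\big(\tfrac32\gamma+o(1)\big)J\log L.\tag{25}$$

For $Z\le4L$, the inequality follows by taking $z=Z+2\gamma\log Z$ in $\pi^2/z^2+3Jz/4\ge3\pi^2/L^2$. For $Z>4L$, the term $\frac34JZ$ alone suffices.

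For general $\psi$, let $\vartheta$ rise from $0$ to $\pi/2$ linearly in $\log N$ on $[L/K,L/100]$ and be constant elsewhere. Split $\psi$ into $\psi\sin\vartheta$ and $\psi\cos\vartheta$. A hop changes $N$ by at most $4/3$. For large $K$, the localization error is thus bounded by the potential $N^{-2}/100$ restricted to $L/2K\le N\le L/50$.

On the first piece, the cells that meet this region have $\mathcal K(Z)$ minus the error at least $9/Z^2>3\pi^2/L^2$. Hence (25) survives. On the second piece $N\le L/100$, and (16) minus the error exceeds $3\pi^2/L^2$.

So (25) bounds $E+3$ from below. Letting $\gamma\downarrow\beta$ proves the lower bound in (5).

### B. Upper bound on the energy

Round $L$ to an integer. Keep the Néel state outside rungs $1,\dots,L$, and allow every arrangement inside with the prescribed total $\sum\sigma=\pm1$. Take $\psi=u\varphi$ with $u_h=\sin\frac{\pi h}{L+1}$. By (4) and (6),

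$$E+3\le\frac{3\pi^2}{L^2}+O(J)+\frac{\sum uu'(\nabla\varphi)^2+\frac J4\sum S_k\psi^2}{\sum\psi^2}.\tag{26}$$

**The trial state.** Fix an integer $\Lambda$. Use the blocks of rungs $(X,X']$ with $X'=(1+\Lambda)X$, where $X$ runs over the powers of $1+\Lambda$ between $\sqrt{\log L}$ and $L/\log L$. Add their mirror images. There are $(2+o(1))\log L/\log(1+\Lambda)$ blocks in all.

Choose finitely many orthonormal $f_\alpha\in C_c^\infty(1,1+\Lambda)$ with $\int y^2f_\alpha'f_{\alpha'}'=\hat\lambda_\alpha\delta_{\alpha\alpha'}$. The $\hat\lambda_\alpha$ can be taken arbitrarily close to $\lambda_\alpha$. For a left block define

$$\Xi_\alpha=\frac1{\sqrt{2X}}\sum_x\sigma_xf_\alpha\Big(\frac{i_x+\tau}X\Big),\qquad W=-\frac13\sum_{\rm bonds}\sigma_x\sigma_y\Big(\frac1{i_{xy}}-\frac1{\min(h,X')}\Big)_+ .$$

Here $i_x$ is the rung of $x$, and $\tau$ from (T1) is evaluated at the position of the hole relative to $x$. The second sum runs over the bonds of the block, and $i_{xy}=\min(i_x,i_y)$.

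Put $U=F(\Xi)+W$ with $F\in C_c^\infty$, and $\varphi=\exp\sum_{\rm blocks}U$. Each $U$ is bounded and depends only on the hole and the spins of its block. A hop changes at most one $U$, by $O(1/X)$.

**The measure.** Fix the hole, and let $\mathbb E$ average over independent uniform spins. Sum out the central spins, which lie between the two families of blocks. The remaining, outer spins then have a law proportional to $\varphi^2\zeta$. Here $\zeta\in[0,1]$ is the binomial probability that the central spins complete the prescribed total, divided by its maximum.

The first and second differences of $\zeta$ are $O(L^{-1/2})$ and $O(L^{-1})$. Under $\varphi^2$ the blocks are independent with bounded densities, so the outer magnetization has mean square $O(L/\log L)$. Hence $\zeta\to1$ in probability.

The variable $W$, and the change of $\Xi$ between any two positions of the hole, are $O(X^{-1/2})$ in $L^2(\mathbb E)$. The sum of $X^{-1/2}$ over the blocks tends to zero. Thus $\mathbb E\varphi^2\zeta$ is independent of the hole up to a factor $1+o(1)$.

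The hole therefore occupies a site of rung $h$ with probability $(1+o(1))u_h^2/(L+1)$. In the left blocks this equals $(1+o(1))\frac38Jh^2$. In each block, $\Xi$ converges in law to a standard Gaussian reweighted by $e^{2F}$. We denote that average by $\langle\cdot\rangle_F$.

**Kinetic term.** On a hop at rung $h$ of the block,

$$\nabla F=\frac1{X\sqrt{2X}}\sum_\alpha\partial_\alpha F\,f'_\alpha(h/X)\sum_x\sigma_x\nabla(i_x+\tau)+O(X^{-5/2}).$$

The last sum follows each spin through the hop and has $O(1)$ terms. Summed over the hops of one rung, the squares of its coefficients add up to $2\kappa_\tau$.

On a hop to the right, $\nabla W=-S^{<}/3h^2+O(X^{-2})$, where $S^<$ is the sum of $\sigma_x\sigma_y$ between rungs $X$ and $h$. On a hop along a rung, $\nabla W=O(X^{-2})$.

Under $\mathbb E$, the central limit theorem makes $\Xi$, $S^</\sqrt X$ and the spins near the hole asymptotically independent. Their moments are bounded, and $\mathbb E(S^<)^2=3(h-X)+O(1)$. In units of $3J/8$, the kinetic term of the block therefore tends to

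$$\kappa_\tau\sum_\alpha\hat\lambda_\alpha\langle(\partial_\alpha F)^2\rangle_F+\tfrac23I,\qquad I=\log(1+\Lambda)-\frac\Lambda{1+\Lambda}.$$

**Exchange term.** Let $\partial_x$ be half the difference between the values at $\sigma_x=1$ and $\sigma_x=-1$. Then $\mathbb E[\sigma_x\sigma_yG]=\mathbb E[\partial_x\partial_yG]$ for any $G$. For a bond of the block,

$$\partial_x\partial_y(e^{2U}\zeta)=e^{2U}\big[\zeta\,(2\partial_x\partial_yU+4\,\partial_xU\,\partial_yU)+o(1/X)\big].$$

Each bond thus contributes $O(1/X)$, wherever the hole is. With probability $1-o(1)$ the hole lies to the right of the block. The sum over the bonds of the block then tends to

$$\tfrac32\sum_\alpha\langle2\partial_\alpha^2F+4(\partial_\alpha F)^2\rangle_F-2I=\tfrac32\sum_\alpha\langle\Xi_\alpha^2-1\rangle_F-2I .$$

The central spins are uniform given their total, so their bonds contribute $O(1)$. The bonds before the first blocks number $O(\sqrt{\log L})$. Two further bonds join each block to the next.

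**The sum.** In units of $3J/8$, a block contributes to (26) at most

$$\sum_\alpha\big\langle\kappa_\tau\hat\lambda_\alpha(\partial_\alpha F)^2+\Xi_\alpha^2-1\big\rangle_F-\tfrac23I+\tfrac43+o(1).$$

Let $F$ be a smooth truncation of a negative quadratic form that gives $\Xi_\alpha$ the variance $a_\alpha<1$. As the truncation is removed, mode $\alpha$ contributes $z(1-a_\alpha)^2/4a_\alpha+a_\alpha-1$, where $z=\kappa_\tau\hat\lambda_\alpha$. The minimum over $a_\alpha$ is $-\omega(z)$.

By (7), suitable choices of $\tau$, $f_\alpha$ and $F$ make each block contribute at most $-2\beta\log(1+\Lambda)+4$. Hence

$$E+3\le\frac{3\pi^2}{L^2}-\Big(\frac32\beta-\frac3{\log(1+\Lambda)}-o(1)\Big)J\log L .$$

Letting $\Lambda\to\infty$ completes the proof of the Theorem. ∎

### C. Size and spin arrangement of the polaron

Let $\psi$ be any normalized state with energy at most $E+J$. Use it as a trial state at the couplings $J(1\pm\epsilon)$, where $\epsilon$ is a small multiple of $\sqrt{\log L/L}$. Then (2) gives

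$$\langle N\rangle=L+o\big(\sqrt{L\log L}\big).$$

By (4), the Dirichlet sum of $\psi$ is $O(J^{2/3})$. For two sites at fixed positions relative to the hole, apply (8) in a box of fixed size. This gives

$$\langle\mathbf S_x\cdot\mathbf S_y\rangle=\tfrac14-\tfrac14\|\psi-\psi^{xy}\|^2=\tfrac14-O(J^{2/3}),$$

which confirms the limit $1/4$ extrapolated in [4].

## VI. Conclusion

On the ladder, the one-hole energy approaches the Nagaoka value with the coefficient estimated in [6]. The next term is $-bJ_z\log(t/J_z)$, so the fitting form of [4] cannot hold asymptotically. The correction is negative, and its relative size decays only as $J_z^{1/3}\log(1/J_z)$. This is the direction of the deviation reported in [6]. A quantitative comparison would require the term linear in $J_z$, which we have not determined. The proof uses the one-dimensional ordering of the rungs and does not cover the square lattice.

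## Appendix: Proof of Lemma 1

**Two inequalities for exchanges.** Let ${\rm Lip}f=\max|f^{ij}-f|$ and $\Delta(\chi)=\max_{ij}\|\chi^{ij}-\chi\|$. Consider the Bernoulli–Laplace generator $\mathcal Gf=\frac1n\sum_{i<j}(f^{ij}-f)$, whose spectral gap is classical [11].

Couple two sequences that differ by the exchange $(ij)$. Apply exchanges away from $i,j$ to both. Pair $(iw)$ in one sequence with $(jw)$ in the other, and apply $(ij)$ independently. For each $w$, exactly one of the two paired moves merges the sequences, so they merge at total rate 1.

Hence ${\rm Lip}(e^{t\mathcal G}f)\le e^{-t}{\rm Lip}f$. The gap is therefore at least 1, and $\tilde f=f-\Pi f$ equals $-\mathcal GG$ for some $G$ with ${\rm Lip}\,G\le{\rm Lip}f$. For ${\rm Lip}f=1$ we get

$$\|\tilde f\chi\|^2=\frac1{2n}\sum_{i<j}\big\langle(\tilde f\chi^2)^{ij}-\tilde f\chi^2,\,G^{ij}-G\big\rangle\le\frac n4\big(\|\chi\|^2+2\|\tilde f\chi\|\,\Delta\big).$$

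Thus

$$\|(1-\Pi)\chi\|\le\sqrt n\,\Delta,\qquad\|\tilde f\chi\|\le{\rm Lip}f\,\big(\sqrt n\|\chi\|+n\Delta\big).\tag{A1}$$

**Proof of (8).** The bound on $\varphi_k-\varphi_{k'}$ follows by moving the hole along the snake. Let $D_j$ be the part of $D$ within a fixed distance of site $j$.

Going around a plaquette applies a 3-cycle to $s$. Two neighboring 3-cycles generate the even permutations of five entries, and these act transitively on the sequences with a given sum. Therefore

$$\|\varphi_k-\varphi_{k'}^{ii'}\|\le C\sqrt{D_j}\qquad\text{for }k,k',i,i'\text{ near }j.\tag{A2}$$

Write a general exchange as a product of adjacent ones, each used at most twice, and let the hole follow them. Summing (A2) gives $C\sum_j\sqrt{D_j}\le C\sqrt{\ell D}$.

**Proof of (9).** Put $m=n^{-1}\sum s_j$ and $\tilde s=s-m$. All but $O(1)$ spins have three neighbors. Hence $S_k=\sum_{\rm bonds}\tilde s\tilde s'+O(1)$, up to a function of $m$.

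Because $\sum\tilde s_j=0$, we have

$$\Pi\tilde s_1^2\tilde s_2^2\le1,\qquad\Pi\tilde s_1^2\tilde s_2\tilde s_3=O(1/n),\qquad\Pi\tilde s_1\tilde s_2\tilde s_3\tilde s_4=O(1/n^2).$$

So $\Pi\tilde S_k^2\le(\sqrt{3\ell}+C)^2$. Use this bound on $\Pi\varphi_k$, and use (A1) with (8) on $(1-\Pi)\varphi_k$.

**Proof of (10).** We adapt the telescoping argument of Gonçalves, Jara and Simon [12]. Let $\Sigma_j=\sum_{i\le j}\tilde s_i$. The function $(s_j-s_{j+1})\Sigma_{j-1}$ is odd under the exchange $(j,j+1)$, and

$$\sum_{j\le i}(s_j-s_{j+1})\Sigma_{j-1}=\sum_{j=2}^i\tilde s_{j-1}\tilde s_j-\tilde s_{i+1}\Sigma_{i-1}.\tag{A3}$$

Up to $O(1)$ terms, $S_k$ consists of all the products $s_js_{j+1}$ and of every second product $s_js_{j+3}$. The latter satisfy

$$s_js_{j+3}=\tfrac12(s_js_{j+1}+s_{j+1}s_{j+2})+s_j(s_{j+3}-s_{j+1})+\tfrac12s_{j+1}(s_j-s_{j+2}),$$

where the last two terms are odd under local exchanges. Since $\Sigma_{n-2}$ is bounded, we obtain

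$$\tilde S_k=\sum_j\Gamma_j+\mathcal R .$$

Here $\mathcal R$ is bounded and $\Pi\mathcal R=0$. Each $\Gamma_j$ is $\frac32(s_j-s_{j+1})\Sigma_{j-1}$ plus at most two bounded terms that are odd under an exchange near $j$.

By (A1), $|\langle\varphi_k,\mathcal R\varphi_k\rangle|\le Cd\|\varphi_k\|$. By (A3), a partial sum of the $\Gamma_j$ from either end is a bounded multiple of some $\Sigma_i$, plus a function with bounded Lipschitz constant and bounded $\Pi$-average. So by (A1) and (8), each partial sum and each $\Sigma_i$, applied to any $\varphi_{k'}$, has norm at most

$$\Omega=C\sqrt\ell\,(\|\varphi_k\|+d).$$

Replace $\langle\varphi_k^2,\Gamma_j\rangle$ by $\langle\varphi_j^2,\Gamma_j\rangle$ for all $j$. The total change is a sum over $i$ of $\langle\varphi_{i+1}^2-\varphi_i^2,\text{partial sum}\rangle$, and so is at most $C\sqrt{\ell D}\,\Omega$.

Finally, $\langle\chi^2,g\rangle=\langle g\chi,\chi-\chi^{ii'}\rangle$ whenever $g$ is odd under $(ii')$. By (A2), $|\langle\varphi_j^2,\Gamma_j\rangle|\le C\sqrt{D_j}\,\Omega$. The sum over $j$ is again at most $C\sqrt{\ell D}\,\Omega$, which proves (10). ∎

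## References

[1] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); H. Tasaki, Phys. Rev. B **40**, 9192 (1989).

[2] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[3] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **60**, 740 (1988).

[4] Q. F. Zhong and S. Sorella, arXiv:cond-mat/9501064.

[5] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).

[6] A. Weiße, R. J. Bursill, C. J. Hamer and Zheng Weihong, arXiv:cond-mat/0511528.

[7] O. N. Feldheim and S. Sodin, arXiv:2010.01552.

[8] R. L. Frank and R. Seiringer, Commun. Pure Appl. Math. **74**, 544 (2021).

[9] M. J. A. M. Brummelhuis and H. J. Hilhorst, J. Stat. Phys. **53**, 249 (1988).

[10] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Chap. 7.

[11] P. Diaconis and M. Shahshahani, SIAM J. Math. Anal. **18**, 208 (1987).

[12] P. Gonçalves, M. Jara and M. Simon, arXiv:1507.06076.
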